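\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Q}{\mathbf{Q}'}
\newcommand{\QI}[1]{\widetilde{QISO^{+}_{#1}}(D)}

\title{\bf QUANTUM ISOMETRY GROUPS\\ WITHOUT A VOLUME FORM}
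\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Notations}
\begin{tabbing}
\hspace{3cm}\=\kill
CQG \> Compact quantum group\\
$(\cA^\infty,\cH,D)$ \> A spectral triple of compact type\\
$V_\lambda,\ P_\lambda$ \> The eigenspaces and eigenprojections of $D$\\
$\cM$ \> The von Neumann algebra $(\cA^\infty)''$\\
$\cC$ \> The algebra of those $x\in\cM'$ which commute with every $P_\lambda$\\
$\alpha_U(x)$ \> $U(x\ot1)U^*$\\
$u^t,\ \bar u$ \> The matrices $((u_{kj}))$ and $((u_{jk}^*))$, for $u=((u_{jk}))$\\
$\sigma^\phi$ \> The modular group of a faithful normal state $\phi$
\end{tabbing}

\setcounter{section}{-1}
\section{Introduction}

Quantum symmetry groups are defined by a universal property, so the first question about them is whether they exist. Wang \cite{wang} found that no largest CQG acts on $M_n(\C)$ for $n\ge2$, and that there is a largest one once a faithful state is required to be invariant. Goswami \cite{gos} carried the theory to noncommutative manifolds with a Laplacian. Bhowmick and Goswami \cite{bg,thesis} then worked directly with the Dirac operator. They introduced the category $\Q$ of all CQGs acting by orientation preserving isometries on a spectral triple. The main theorem of \cite{thesis} gives a universal object $\QI{R}$ in the subcategory $\Q_R$ of actions which preserve a volume form $\Tr(R\,\cdot)$ chosen in advance.

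One would like to have a universal object $\QI{}$ in $\Q$ itself. It is shown in \cite{thesis} to exist when $D$ has a simple eigenvalue with a cyclic separating eigenvector, subject to an algebraic condition on the other eigenvectors. The later general existence theorems known to us replace $R$ by another invariant datum: a real structure in \cite{real}, and a state together with an orthogonal filtration in \cite{bs}. For connected classical manifolds there is the rigidity theorem of \cite{gj}, and existence has been obtained for particular triples by explicit computation, for instance in \cite{thesis,fgs}.

Here we fix no invariant datum. Two conditions will appear, both stated in Definition \ref{def:to}. A triple is \emph{tracial} if $\cM$ has enough traces dominated by finitely many eigenvector states. This is automatic if $\cM$ is finite of type I, and it follows from a two-sided heat kernel bound. A triple is \emph{outer} if no nontrivial one-parameter group of inner automorphisms of $\cM$ is isometric. The results are as follows.

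\medskip
(1) For a tracial triple, the Woronowicz characters of every object of $\Q$ act on $\cM$ by inner automorphisms (Theorem \ref{thm:inner}).

\smallskip
(2) For a tracial outer triple, $\QI{}$ exists \emph{if and only if} $\cC$ is commutative. In that case every object of $\Q$ preserves one explicit volume form, so the volume hypothesis in the main theorem of \cite{thesis} can be deleted (Theorem \ref{thm:main}). This settles the existence problem for all commutative spectral triples and for all their Rieffel deformations (Corollary \ref{cor:rieffel}).

\smallskip
(3) Triples with $\dim\cH<\infty$ are tracial, and all their one-parameter groups of isometries are inner. For them we give a necessary and sufficient condition, which can be verified in finite time whenever it holds (Theorem \ref{thm:finite}). No decidable condition is possible: the existence of $\QI{}$ is equivalent to the halting problem, already for irreducible triples over full matrix algebras (Theorem \ref{thm:halting}). In particular (2) is false without outerness.

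\smallskip
(4) In Wang's example existence fails because the quantum dimensions are unbounded. This is not the only obstruction: there is an irreducible triple for which $\Q$ has exactly three maximal objects (Theorem \ref{thm:three}).
\medskip

The proof of (1) starts from the description of the modular group of an invariant state, due to Boca \cite{boca} for ergodic actions (see \cite{enock} for general actions). The new step is Lemma \ref{lem:reflect}, which averages a state whose modular group runs backwards. For commutative $\cM$, (1) recovers the known fact that a CQG acting faithfully on a classical space is of Kac type, cf.\ \cite{huang}. In (3) we present quantum groups by intertwiners, as in Woronowicz's Tannaka--Krein theorem \cite{tk}. Undecidability results for quantum automorphism groups of graphs, which always exist, are in \cite{ds}. The example in (4) is built from a value of Jimbo's trigonometric $R$-matrix \cite{jimbo}.

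Section \ref{s:prel} collects the preliminaries. Section \ref{s:tracial} proves (1) and (2), Section \ref{s:finite} proves (3), and Section \ref{s:ex} proves (4). We have not been able to decide whether traciality can be omitted from the existence criterion in (2); see Remark \ref{rem:open}.

\section{Preliminaries}\label{s:prel}

\subsection{Compact quantum groups}

The facts in this subsection can be found in \cite{woro,nt}. Let $(\cS,\Delta)$ be a CQG with Haar state $h$ and dense Hopf $*$-algebra $\cS_0$. The Woronowicz characters $f_z$ $(z\in\C)$ are characters of $\cS_0$, and $f_{it}$ is $*$-preserving for real $t$. For a finite dimensional unitary representation $u$ there is a positive invertible matrix $F_u$ with $(\id\ot f_z)(u)=F_u^z$ and $\Tr F_u=\Tr F_u^{-1}$. The assignment $u\mapsto F_u$ respects tensor products and intertwiners.

We choose the irreducible unitary representations $u^\pi$ so that $F_{u^\pi}=\diag(r_1,\dots,r_n)$, and put $d=\sum_j r_j$. The dependence of $r_j$, $n$ and $d$ on $\pi$ is suppressed. Coefficients of inequivalent representations are orthogonal, and
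\begin{equation}\label{schur}
h(u^\pi_{jk}u^{\pi*}_{lm})=\delta_{jl}\delta_{km}\frac{r_k}{d},\qquad
h(u^{\pi*}_{jk}u^\pi_{lm})=\delta_{jl}\delta_{km}\frac{1}{r_jd}.
\end{equation}
We say that $u$ \emph{preserves} a matrix $Q$ if $\Tr(Q\,\cdot)$ is $\alpha_u$-invariant, that is, if $u^tQ^t\bar u=Q^t$. Every $u$ preserves $F_u$, while $\Tr(F_u^{-1}\cdot)$ is invariant under $x\mapsto u^*(x\ot1)u$.

The fundamental representation of $SU_\mu(2)$, $0<\mu<1$, is denoted by $v^\mu$. It is irreducible, $F_{v^\mu}=\diag(\mu^{-1},\mu)$, and $v^\mu\ot v^\mu$ fixes $e_1\ot e_2-\mu\,e_2\ot e_1$.

\begin{lemma}\label{lem:Q}
The representation $u$ preserves $Q$ if and only if $F_u^{-1}Q$ commutes with $u$.
\end{lemma}
\begin{proof}
If $c$ commutes with $u$, then $\Tr(F_uc\,\cdot)$ is invariant. Conversely, an invariant functional is unchanged by composition with $(\id\ot h)\alpha_u$, so it is determined by its restriction to the algebra of self-intertwiners of $u$. As $\Tr(F_u\,\cdot)$ is faithful, this restriction equals $\Tr(F_uc\,\cdot)$ for some $c$ in that algebra.
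\end{proof}

\subsection{The categories $\Q$ and $\Q_R$}

As in \cite{thesis}, we work with odd spectral triples. An object of $\Q$ is a CQG $\cS$ with a unitary representation $U$ on $\cH$ such that $U$ commutes with $D$, and $(\id\ot\omega)\alpha_U(a)\in\cM$ for all $a\in\cA^\infty$ and all states $\omega$. The second condition says that $\alpha_U(\cM)$ commutes with $\cM'\ot1$. Equivalently, $U^*(\cM'\ot1)U$ commutes with $\cM\ot1$. Morphisms are CQG morphisms carrying one representation to the other, and the target of a morphism is called a sub-object of its source. The triple is \emph{irreducible} if $\cC=\C1$.

A \emph{volume operator} is an operator $R=\oplus_\lambda R_\lambda$ with $R_\lambda$ positive and invertible on $V_\lambda$. The full subcategory $\Q_R$ consists of the objects for which each $U_\lambda=U|_{V_\lambda}$ preserves $R_\lambda$. In \cite{thesis} $R$ is also asked to normalize $\cA^\infty$, but it is noted there that the following theorem does not need this.

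\begin{thm}[{\cite[Chapter 3]{thesis}, \cite{bg}}]\label{thm:bg}
For every volume operator $R$, the category $\Q_R$ has a universal (initial) object $\QI{R}$.
\end{thm}

We call $F_U=\oplus_\lambda F_{U_\lambda}$ the \emph{Woronowicz operator} of an object. Each object lies in $\Q_{F_U}$, and $\Q_R$ is closed under taking sub-objects. Hence, as observed in \cite{thesis},
\begin{equation}\label{common}
\QI{}\ \text{exists if and only if}\ \Q=\Q_R\ \text{for some}\ R,
\end{equation}
and then $\QI{}=\QI{R}$.

By an \emph{isometry} we mean a unitary on $\cH$ which commutes with $D$ and normalizes $\cM$. The isometries form a closed subgroup of $\prod_\lambda U(V_\lambda)$, hence a compact group. A \emph{flow} is a strongly continuous one-parameter group of isometries.

\subsection{Multiplets}\label{ss:mult}

Fix an object $(\cS,U)$ and write $\alpha=\alpha_U$, $F=F_U$. The positive functionals $\omega_\lambda=\Tr(FP_\lambda\,\cdot)$ on $\cB(\cH)$ are $\alpha$-invariant.

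We recall the spectral decomposition of Podle\'s \cite{podles}. A \emph{multiplet} of type $\pi$ is a tuple $w=(w_j)$ in $\cM$ with $\alpha(w_k)=\sum_jw_j\ot u^\pi_{jk}$. The entries of all multiplets span the unital $*$-algebra
$$\cM_0=\{x\in\cM:\alpha(x)\in\cM\ot_{\rm alg}\cS_0\}.$$
By \eqref{schur}, the functionals $h^\pi_{jk}$ dual to the basis $(u^\pi_{jk})$ of $\cS_0$ are bounded on $\cS$. The maps $E^\pi_{jk}=(\id\ot h^\pi_{jk})\alpha$ are normal and leave $\cM$ invariant. For $x\in\cM$ and fixed $k$, the tuple $(E^\pi_{jk}x)_j$ is a multiplet. A tuple $w$ is a multiplet of type $\pi$ exactly when $E^\pi_{jk}w_k=w_j$ for all $j,k$.

Let $E=(\id\ot h)\alpha$. For multiplets $v,w$ of the same type, \eqref{schur} gives
\begin{equation}\label{E}
E(v_l^*w_j)=\frac{\delta_{jl}}{d}\sum_kr_k^{-1}v_k^*w_k,\qquad
E(w_jv_l^*)=\frac{\delta_{jl}\,r_j}{d}\sum_kw_kv_k^*.
\end{equation}
For multiplets of different types both expectations vanish.

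\begin{lemma}\label{lem:dense}
The algebra $\cM_0$ is $\sigma$-weakly dense in $\cM$, and $(F^{it})_{t\in\R}$ is a flow. The automorphisms $\rho_t=\Ad F^{it}$ of $\cM$ satisfy $\rho_t(w_j)=r_j^{it}w_j$ for every multiplet $w$.
\end{lemma}
\begin{proof}
Let $x\in\cM$, $x_\pi=\sum_jE^\pi_{jj}x$, and $x_S=\sum_{\pi\in S}x_\pi$ for finite sets $S$. Since $P_\lambda\alpha(x)P_{\lambda'}$ has entries in $\cS_0$, the counit gives
$$P_\lambda xP_{\lambda'}=\sum_\pi P_\lambda x_\pi P_{\lambda'}.$$
This sum is finite, and its terms are orthogonal for the form $\omega_{\lambda'}(y^*z)$. Dominated convergence in $\lambda$ now shows that $x_S\xi\to x\xi$ for $\xi\in V_{\lambda'}$. Also $x_S^*\xi\to x^*\xi$, because $(x_\pi)^*=(x^*)_{\bar\pi}$.

If $b\in\cM_0'$ and $\xi,\eta$ are eigenvectors, then $\langle x_S^*\xi,b\eta\rangle=\langle b^*\xi,x_S\eta\rangle$. In the limit this gives $xb=bx$. Thus $\cM_0''=\cM$.

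Applying the $*$-character $f_{it}$ to the entries of $P_\lambda\alpha(w_j)P_{\lambda'}$ gives $F^{it}w_jF^{-it}=r_j^{it}w_j$. So $F^{it}$ normalizes $\cM_0$, and hence $\cM$.
\end{proof}

\section{Existence of the quantum isometry group for tracial spectral triples}\label{s:tracial}

\subsection{Tracial and outer spectral triples}

\begin{dfn}\label{def:to}
(i) The triple is \emph{tracial} if there are positive tracial functionals $\tau_1,\tau_2,\dots$ on $\cM$ and finite rank spectral projections $\Pi_1,\Pi_2,\dots$ of $D$ such that $\tau_n\le\Tr(\Pi_n\,\cdot)$ on $\cM$, and no nonzero positive element of $\cM$ is annihilated by every $\tau_n$.

(ii) A flow $(W_t)$ is \emph{inner} if there is a strongly continuous one-parameter unitary group $(a_t)$ in $\cM$ with $\Ad W_t=\Ad\, a_t$ on $\cM$. The triple is \emph{outer} if every inner flow acts trivially on $\cM$.
\end{dfn}

\begin{prop}\label{prop:tracial}
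Each of the following conditions implies that the triple is tracial.

{\rm(a)} $\cM$ is finite of type I.

{\rm(b)} There are a faithful normal tracial state $\tau$ on $\cM$ and constants $t,c,C>0$ such that $\Tr(e^{-tD^2}\cdot)\le C\tau$ and $c\tau\le\Tr(e^{-2tD^2}\cdot)$ on $\cM$.

{\rm(c)} A compact group of isometries acts ergodically on $\cM$.
\end{prop}
\begin{proof}
Let $\Pi_n$ be the spectral projection of $D$ for $[-n,n]$.

(a) Choose a faithful normal tracial state $\tau$ and write $\Tr(\Pi_n\,\cdot)=\tau(k_n\,\cdot)$. The densities $k_n$ increase, and their supports increase to $1$. View $\cM$ as a direct integral of matrix algebras. In almost every fibre, $k_n$ is invertible for large $n$. Hence the central projections $z_n$ given by the sets $\{k_n\ge1/n\}$ increase to $1$. Take $\tau_n=n^{-1}\tau(z_n\,\cdot)$.

(b) We have $c\tau\le\Tr(\Pi_n\,\cdot)+e^{-tn^2}C\tau$. So $\frac c2\tau\le\Tr(\Pi_n\,\cdot)$ for large $n$.

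(c) Each $\Tr(P_\lambda\,\cdot)$ is a positive multiple of the unique invariant normal state. This state is a faithful trace by \cite{hls}.
\end{proof}

\subsection{The Woronowicz operator is inner}

We keep the notation of Subsection \ref{ss:mult}. Let $\phi$ be an $\alpha$-invariant faithful normal state on $\cM$. Then $\phi=\phi\circ E$, so $E$ is faithful on $\cM$. Also $\rho_t$ preserves $\phi$, and therefore commutes with $\sigma^\phi$. It follows that
$$\theta_t=\sigma^\phi_t\circ\rho_{-t}$$
is a one-parameter automorphism group commuting with $\rho$. The next lemma is known (cf.\ \cite{boca,enock}); we prove it in order to fix the signs.

\begin{lemma}\label{lem:theta}
Each $\theta_t$ commutes with every $E^\pi_{jk}$.
\end{lemma}
\begin{proof}
Let $\xi_\phi$ be the GNS vector and $\nabla$ the modular operator of $\phi$. By the first formula in \eqref{E},
$$L^2(\cM,\phi)=\bigoplus_\pi\C^n\ot\cK_\pi,\qquad w_j\xi_\phi=e_j\ot w,$$
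where $\cK_\pi$ is a completion of the space of multiplets of type $\pi$. The map $E^\pi_{jk}$ induces the matrix unit $e_{jk}\ot1$ on the summand $\pi$. This holds on $\cM_0\xi_\phi$, and on $\cM\xi_\phi$ by normality.

By Lemma \ref{lem:dense} and Kaplansky's theorem, $\cM_0\xi_\phi$ is a core for the form $\|\nabla^{1/2}x\xi_\phi\|^2=\phi(xx^*)$. By the second formula in \eqref{E}, this form is the direct sum over $\pi$ and $j$ of $r_j$ times a form on $\cK_\pi$ which does not depend on $j$. Hence $\nabla=\bigoplus_\pi\diag(r_j)\ot\delta_\pi$ for some positive operators $\delta_\pi$, and
$$\sigma^\phi_t\circ E^\pi_{jk}=(r_j/r_k)^{it}\,E^\pi_{jk}\circ\sigma^\phi_t .$$
By Lemma \ref{lem:dense}, $\rho_t$ satisfies the same relation.
\end{proof}

\begin{lemma}\label{lem:reflect}
Suppose that $\psi$ is a faithful normal state on $\cM$ with $\sigma^\psi_t=\sigma^\phi_{-t}$ for all $t$. Then the faithful normal state $\phi'=\psi\circ E$ satisfies
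$$\sigma^\phi_t\circ\sigma^{\phi'}_t=\rho_{2t}.$$
\end{lemma}
\begin{proof}
Let $\cM_1$ be the $*$-algebra of those elements of $\cM_0$ which are entire for $\theta$. By Lemma \ref{lem:theta} it is spanned by the entries of multiplets of entire elements, and $\theta_z$ carries such a multiplet to a multiplet for every $z\in\C$. Gaussian smoothing shows that $\cM_1$ is $\sigma$-weakly dense. It is invariant under $\theta$ and $\rho$, and $\rho_z(w_j)=r_j^{iz}w_j$.

Let $v,w$ be multiplets in $\cM_1$ of the same type. We have
$$\sigma^\psi_{-i}(w_k)=\rho_i\theta_i(w_k)=r_k^{-1}\theta_i(w_k).$$
The KMS condition $\psi(xy)=\psi(y\,\sigma^\psi_{-i}(x))$ and the two formulae \eqref{E} now give
\begin{align*}
\phi'(w_jv_l^*)&=\frac{\delta_{jl}\,r_j}{d}\sum_k\psi(w_kv_k^*)
=\frac{\delta_{jl}\,r_j}{d}\sum_kr_k^{-1}\psi\big(v_k^*\,\theta_i(w_k)\big)\\
&=r_j\,\phi'\big(v_l^*\,\theta_i(w_j)\big)=\phi'\big(v_l^*\,\gamma_{-i}(w_j)\big),
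\end{align*}
where $\gamma_t=\rho_t\theta_{-t}$. For different types the first and last expressions both vanish.

Thus $\phi'(xy)=\phi'(y\,\gamma_{-i}(x))$ on a dense $\gamma$-invariant $*$-algebra of entire elements. The KMS condition characterizes the modular group \cite[Section 5.3]{br}, so $\sigma^{\phi'}=\gamma$. Finally, $\sigma^\phi_t\gamma_t=\rho_t\theta_t\rho_t\theta_{-t}=\rho_{2t}$.
\end{proof}

\begin{thm}\label{thm:inner}
If the triple is tracial, then $(F_U^{it})$ is an inner flow for every object $(\cS,U)$ of $\Q$.
\end{thm}
\begin{proof}
Choose $c_\lambda>0$ so that $\phi=\sum_\lambda c_\lambda\omega_\lambda|_\cM$ is a state. It is invariant, faithful and normal. Each $\tau_n$ is dominated by a multiple of $\phi$. So for small enough $\varepsilon_n>0$, the sum $\tau=\sum_n\varepsilon_n\tau_n$ is a faithful normal finite trace with $\tau\le\phi$.

Write $\phi=\tau(k\,\cdot)$. Then $k\ge1$, so $\tau(k^{-1}\cdot)$ is \emph{finite}. Its normalization $\psi$ is a faithful normal state with $\sigma^\psi_t=\Ad\,k^{-it}=\sigma^\phi_{-t}$. Writing $\psi\circ E=\tau(k'\,\cdot)$, we obtain from Lemma \ref{lem:reflect} that
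$$\rho_{2t}=\Ad\big(k^{it}(k')^{it}\big).$$
The group $\sigma^\phi$ commutes with $E$ and preserves $\psi$. It therefore preserves $\psi\circ E$, which means that $k$ and $k'$ commute. Hence $a_t=k^{it/2}(k')^{it/2}$ is a one-parameter group implementing $\rho$.
\end{proof}

\subsection{Universal object in the category $\Q$}

We first record a necessary condition, valid for every triple. It is an adaptation of Wang's example \cite{wang}.

\begin{lemma}\label{lem:nec}
If $\QI{}$ exists, then $\cC$ is commutative.
\end{lemma}
\begin{proof}
Otherwise $\cC$ contains nonzero matrix units $e_{jk}$, $j,k=1,2$. Put $e=e_{11}+e_{22}$ and
$$U=\sum_{j,k}e_{jk}\ot v^\mu_{jk}+(1-e)\ot1 .$$
This representation of $SU_\mu(2)$ commutes with $D$ and $\cM$, so it is an object of $\Q$. Its Woronowicz operator is $\mu^{-1}e_{11}+\mu e_{22}+(1-e)$.

Fix $\lambda$ with $e_{12}P_\lambda\ne0$. If $\Q=\Q_R$, then by Lemma \ref{lem:Q} the operator $F_{U_\lambda}^{-1}R_\lambda$ commutes with $e_{12}P_\lambda$. So $R_\lambda e_{12}R_\lambda^{-1}=\mu^{-2}e_{12}$ on $V_\lambda$. This cannot hold for two values of $\mu$, and \eqref{common} is contradicted.
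\end{proof}

When $\cC$ is commutative we define a volume operator
$$R_D=\sum_\lambda\ \sum_p\ \mathrm{rank}(p)\,p,$$
where $p$ runs over the minimal projections of the finite dimensional algebra $\cC P_\lambda$.

\begin{thm}\label{thm:main}
Let $(\cA^\infty,\cH,D)$ be a tracial outer spectral triple of compact type. Then $\Q$ has a universal object if and only if $\cC$ is commutative. In that case $\Q=\Q_{R_D}$ and
$$\QI{}=\QI{R_D}.$$
If the triple is irreducible, then $\QI{}=\QI{I}$.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{lem:nec}. Assume that $\cC$ is commutative, and let $(\cS,U)$ be any object. By Theorem \ref{thm:inner} and outerness, $F_U^{it}$ commutes with $\cM$, so it belongs to $\cC$.

Fix $\lambda$, put $u=U_\lambda$, and let $p_1,\dots,p_N$ be the minimal projections of $\cC P_\lambda$. Then $F_u\in\cC P_\lambda$, so
$$F_u^{-1}R_D|_{V_\lambda}=\sum_jm_jp_j,\qquad\text{where } m_j=\Tr(F_u^{-1}p_j)>0 .$$
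For $c\in\cC$, the slices of $U^*(c\ot1)U$ commute with $\cM$ and with $D$, and so lie in $\cC$. Hence
$$u^*(p_k\ot1)u=\sum_jp_j\ot q_{kj}$$
for some projections $q_{kj}\in\cS$ with $\sum_kq_{kj}=1$. The invariance of $\Tr(F_u^{-1}\cdot)$ gives $\sum_jm_jq_{kj}=m_k1$. In particular, $q_{kj}\neq0$ implies $m_j\le m_k$. But
$$\sum_{k,j}m_j(m_k-m_j)\,q_{kj}=\sum_km_k^2-\sum_jm_j^2=0,$$
and every term on the left is nonnegative. Therefore $m_j=m_k$ whenever $q_{kj}\ne0$, and
$$u^*\Big(\sum_km_kp_k\ot1\Big)u=\sum_{k,j}m_jp_j\ot q_{kj}=\sum_jm_jp_j\ot1 .$$
By Lemma \ref{lem:Q}, $u$ preserves $R_D|_{V_\lambda}$. Thus $\Q=\Q_{R_D}$, and Theorem \ref{thm:bg} supplies the universal object.

If $\cC=\C1$, then $R_D$ is a scalar on each $V_\lambda$, so $\Q_{R_D}=\Q_I$.
\end{proof}

\subsection{Commutative spectral triples and their Rieffel deformations}

\begin{prop}\label{prop:torus}
Suppose that a torus, possibly trivial, acts on $\cH$ by isometries, and that the fixed point algebra of the induced action $\beta$ on $\cM$ lies in the centre of $\cM$. Then the triple is tracial and outer.
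\end{prop}
\begin{proof}
Let $x\in\cM$ be homogeneous for $\beta$. Then $xx^*$ and $x^*x$ are central, and so is $c=xx^*-x^*x$. We have $cx=xx^*x-x(x^*x)=0$. Hence $cxx^*=cx^*x=0$, so $c^2=0$ and $c=0$. By polarization, $xy^*=y^*x$ when $x,y$ have the same weight. It follows that every $\beta$-invariant normal functional is tracial. This applies to $\Tr(P_\lambda\,\cdot)$, so the triple is tracial. In particular $\cM$ is finite.

Let $(W_t)$ be an inner flow, implemented by $(a_t)$, and put $\varrho_t=\Ad\,a_t$. In a compact group, the maximal connected abelian subgroups are conjugate \cite[Theorem 9.32]{hm}. After conjugating the flow by an isometry, we may thus assume that it commutes with the torus. Then $\beta_g(a_t)=a_tz_{g,t}$ with $z_{g,t}$ a central unitary.

Let $y_t$ be the centre valued trace of $a_t$. Then $\beta_g(y_t)=y_tz_{g,t}$, so $a_ty_t^*$ is $\beta$-invariant and hence central. This gives $\varrho_t(x)y_t^*=xy_t^*$ for all $x\in\cM$. By iteration,
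$$\varrho_t(x)\,y_{t/N}^*=x\,y_{t/N}^*\qquad(N\ge1).$$
Since $y_{t/N}\to1$ $\sigma$-weakly, $\varrho_t=\id$.
\end{proof}

We recall the isospectral deformation of \cite[Chapter 4]{thesis}. A torus with Lie algebra $\R^n$ acts by isometries $V(y)$, $y\in\R^n$, which normalize $\cA^\infty$, and $J$ is a real skew symmetric matrix. Write $e(s)=e^{2\pi is}$, and say that $a$ has weight $m$ if $V(y)aV(y)^*=e(m\cdot y)a$. The deformed triple has the same $\cH$ and $D$. Its von Neumann algebra is generated by the operators $\pi_J(a)=aV(Jm)$, for $a\in\cA^\infty$ of weight $m$.

\begin{cor}\label{cor:rieffel}
{\rm(i)} For a commutative spectral triple of compact type, and for any Rieffel deformation of one, $\QI{}$ exists if and only if its algebra $\cC$ is commutative.

{\rm(ii)} For the Dirac triple of a compact connected Riemannian spin manifold, and for any Rieffel deformation of it, $\QI{}$ exists and equals $\QI{I}$.
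\end{cor}
\begin{proof}
(i) The fixed point algebra of the torus is generated by the elements $a$ of weight $0$. These commute with every $\pi_J(a')$. So Proposition \ref{prop:torus} and Theorem \ref{thm:main} apply.

(ii) We check irreducibility. In the undeformed case an element of $\cC$ commutes with functions and with Clifford multiplication, so it is a function. It commutes with $D$, so it is constant.

In the deformed case $\cC$ is generated by its homogeneous elements. Let $c\in\cC$ be nonzero of weight $m'$. For $a$ of weight $m$, commutation with $\pi_J(a)$ reads $ca=e(m'\cdot Jm)\,ac$. Since $J$ is skew symmetric, $cV(Jm')$ commutes with $a$. It also commutes with $D$, so it is a scalar by the undeformed case. Hence $m'=0$ and $c$ is a scalar.
\end{proof}

In \cite{thesis}, the deformation theorem for $\QI{}$ assumes that this quantum group exists for both the original and the deformed triple. For spin manifolds, Corollary \ref{cor:rieffel} proves that assumption.

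\section{Finite spectral triples}\label{s:finite}

From now on $\dim\cH<\infty$. Such a triple is tracial by Proposition \ref{prop:tracial}(a). We call it \emph{rational} if $D$ and a given linear basis of $\cM$ are matrices over $\mathbb Q(i)$.

\subsection{A necessary and sufficient condition}

Let $\Omega$ be the set of volume operators. It is an open cone in the real vector space $L$ of Hermitian matrices commuting with $D$. For $R\in\Omega$, let $p_R$ be the orthogonal projection of $\cB(\cH)$ onto $\cM$ for the inner product $\Tr(Rx^*y)$.

Consider the free unital $*$-algebra on the entries of a matrix $u$ of size $\dim\cH$. By the \emph{relators of $R$} we mean the entries of
\begin{gather}
uu^*-1,\qquad u^*u-1,\qquad u^tR^t\bar u-R^t,\qquad \bar u(R^t)^{-1}u^t-(R^t)^{-1},\label{rel1}\\
uD-Du,\qquad (p_R\ot\id)\alpha_u(e_{jk})-\alpha_u(p_Re_{jk}),\label{rel2}
\end{gather}
and their adjoints. Their coefficients are rational functions of $R$ with no poles on $\Omega$. Let $\cI_R$ be the ideal which they generate.

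\begin{lemma}\label{lem:ideal}
For $R,R_0\in\Omega$, the object $\QI{R}$ lies in $\Q_{R_0}$ if and only if the entries of $u^tR_0^t\bar u-R_0^t$ belong to $\cI_R$.
\end{lemma}
\begin{proof}
The relations \eqref{rel1} define the Hopf $*$-algebra of $A_u(R^t)$ \cite{vdw}. Over it, $\alpha_u$ is a unitary corepresentation for the inner product $\Tr(Rx^*y)$. The relations \eqref{rel2} ask that two self-adjoint operators commute with unitary corepresentations, so they generate a Hopf $*$-ideal.

The quotient by $\cI_R$ is therefore a Hopf $*$-algebra generated by the entries of a unitary corepresentation. By \cite{dk}, such an algebra embeds in its enveloping $C^*$-algebra, which is a CQG. This CQG is an object of $\Q_R$.

Conversely, any object of $\Q_R$ satisfies \eqref{rel1}, since $\bar U$ is invertible. It satisfies \eqref{rel2}, since an invariant subspace of a unitary representation is reducing. So the enveloping algebra is $\QI{R}$, and the lemma follows from the embedding.
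\end{proof}

Write $R_0\preceq_NR$ if each entry of $u^tR_0^t\bar u-R_0^t$ is a linear combination of products $m\,r\,m'$, where $r$ is a relator of $R$ and $m,m'$ are monomials of degree at most $N$. This says that a finite system of linear equations has a solution.

\begin{thm}\label{thm:finite}
For a finite spectral triple, $\QI{}$ exists if and only if there is an integer $N$ such that
$$(\ast_N)\qquad\text{some $R_0\in\Omega$ satisfies $R_0\preceq_NR$ for all $R\in\Omega$.}$$
For a rational triple, $(\ast_N)$ is decidable for each $N$. Hence the rational triples for which $\QI{}$ exists form a recursively enumerable set.
\end{thm}
\begin{proof}
Every object is a sub-object of some $\QI{R}$. So $(\ast_N)$ gives $\Q=\Q_{R_0}$ by Lemma \ref{lem:ideal}.

Conversely, let $\Q=\Q_{R_0}$. By the same lemma, the increasing sets $Y_N=\{R\in\Omega:R_0\preceq_NR\}$ cover $\Omega$. Solvability of a linear system is an equality of ranks, so $Y_N=\Omega\cap K_N$ with $K_N\subseteq L$ Zariski constructible. The Zariski closures of the sets $\Omega\setminus Y_N$ decrease, so they equal a fixed set $Z$ for $N\ge N_0$.

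Suppose that $Z\neq\emptyset$. For $N\ge N_0$, the constructible set $Z\setminus K_N$ is Zariski dense in $Z$, so it contains a dense open subset of $Z$. Therefore $\dim(Z\cap K_N)<\dim Z$. On the other hand, the semialgebraic set $\Omega\setminus Y_{N_0}$ has the same dimension as its Zariski closure $Z$ \cite[Section 2.8]{bcr}. It cannot be covered by the countably many sets $Z\cap K_N$ of smaller dimension. This contradiction shows that $Y_{N_0}=\Omega$.

For a rational triple, $(\ast_N)$ is a first order sentence about real numbers with rational coefficients, and it can be written down effectively. Such sentences are decidable by Tarski's theorem.
\end{proof}

\subsection{The spectral triple of a system of intertwiners}

A \emph{system} consists of finitely many nonzero finite dimensional Hilbert spaces $E_j$, indexed by \emph{letters} $j$, and finitely many linear maps $T:E_w\to E_{w'}$. Here $w,w'$ are nonempty words in the letters, and $E_w$ is the corresponding tensor product.

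A \emph{solution} is a CQG with unitary representations $u_j$ on $E_j$ such that each $T$ intertwines the tensor product representations $u_w$ and $u_{w'}$.

\begin{lemma}\label{lem:encode}
To every system one can attach an irreducible finite spectral triple with $\cH=V\ot V$ and $\cM=\cB(V)\ot1$, having the following properties.

{\rm(i)} $V=\bigoplus_aV_a$, where $V_0=\C$ and each other summand is a copy of some $E_{w(a)}$. Every $E_j$ occurs.

{\rm(ii)} The objects of $\Q$ are exactly the representations
$$U=u_{(13)}u_{(23)}z,\qquad u=1\oplus\bigoplus_{a\neq0}u_{w(a)},$$
where $(u_j)$ is a solution and $z$ is a one dimensional unitary representation.

{\rm(iii)} If the maps $T$ have rational entries, the triple is rational and computable from them.
\end{lemma}
\begin{proof}
Besides $0$, we use the following indices $a$:
\begin{itemize}
\item each word $w$ which is a letter or a nonempty prefix of a word in the system, with $V_w=E_w$;
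\item a duplicate $\hat\jmath$ of each letter $j$, with $V_{\hat\jmath}=E_j$;
\item each map $T:E_w\to E_{w'}$ of the system, with $V_T=E_{w'}$.
\end{itemize}
Put $\cH_{a,b}=V_a\ot V_b$. Let $B$ be the sum of the following maps, each extended by zero:
\begin{enumerate}
\item the identity $\cH_{0,a}\to\cH_{a,0}$, for $a\ne0$;
\item the identity $\cH_{j,0}\to\cH_{\hat\jmath,0}$, for each letter $j$;
\item the identity $\cH_{w,\hat\jmath}\to\cH_{wj,0}$, when the words $w$ and $wj$ are indices;
\item the identity $\cH_{0,w'}\to\cH_{T,0}$ and the map $T:\cH_{w,0}\to\cH_{T,0}$, for each $T$.
\end{enumerate}
Each map joins two different blocks, no two maps join the same pair, and no block $\cH_{a,a}$ is involved. Define $D$ to be $B+B^*$ plus the operator equal to $\lambda_a$ on $\cH_{a,a}$ and to $0$ elsewhere, where the $\lambda_a$ are distinct integers larger than $2\|B\|$. Then each $\cH_{a,a}$ is an eigenspace of $D$. Properties (i) and (iii) are clear.

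Let $U$ be a unitary in $\cB(\cH)\ot\cS$ which commutes with $D$ and satisfies $\alpha_U(\cM)\subseteq\cM\ot\cS$. For the moment $\cS$ is any unital $C^*$-algebra. For $\xi\in\cH_{a,a}$ and $x\in\cM$,
$$U(x\xi\ot1)=\alpha_U(x)\,U(\xi\ot1)\in V\ot V_a\ot\cS .$$
As $\cM\cH_{a,a}=V\ot V_a$, the unitary $U$ is block diagonal for the spaces $V\ot V_a$. The same argument with $U^*$ and $\cM'$ applies to the spaces $V_a\ot V$. So $U$ is block diagonal for the spaces $\cH_{a,b}$.

Let $z$ be the restriction of $U$ to $\cH_{0,0}$, and write its restriction to $V\ot V_0$ as $uz$. Then $u=\oplus_au_a$ with $u_0=1$. For $x\in\cB(V)$, restriction to $V\ot V_0$ shows that $\alpha_U(x\ot1)=\alpha_u(x)_{(13)}$. Thus $u_{(13)}^*U$ commutes with $\cM$, and
$$U=u_{(13)}v_{(23)},\qquad v=\oplus_av_a,\quad v_0=z .$$
A block diagonal unitary commutes with $D$ exactly when it commutes with each of the maps 1--4. For the above $U$ these conditions read, in order,
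$$v_a=u_az,\qquad u_{\hat\jmath}=u_j,\qquad u_{wj}=u_w\ot u_j,\qquad u_T=u_{w'}\ \text{ and }\ Tu_w=u_TT .$$
If $U$ is a representation, then so are its blocks $z$ and $u_jz$, and hence so is $u_j$. Conversely, a solution and a representation $z$ define an object by the same formulae. This proves (ii).

Finally, apply the above with $\cS=\C$ to a unitary $1\ot c\in\cC$. It equals $u\ot uz$, so $u$ is a scalar. Since $u_0=1$, we get $c=z1$. Hence $\cC=\C1$.
\end{proof}

If this triple has a universal object, then all solutions are images of the solution attached to that object. So we have the following consequence:
\begin{equation}\label{commonj}
\parbox{0.8\textwidth}{if $\QI{}$ exists, then for each $j$ there is one positive invertible matrix which is preserved by $u_j$ in every solution.}
\end{equation}

\subsection{Undecidability}

We use the Novikov--Boone theorem in the following form \cite[Chapter 12]{rotman}. There is a finitely presented group $\Gamma_0$ such that the halting problem is many-one reducible to the problem of deciding whether a word is trivial in $\Gamma_0$.

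\begin{thm}\label{thm:halting}
The set of rational finite spectral triples for which $\QI{}$ exists is a complete recursively enumerable set. This remains true if one considers only irreducible triples for which $\cM$ is a full matrix algebra. In particular, no algorithm decides whether $\QI{}$ exists.
\end{thm}
\begin{proof}
By Theorem \ref{thm:finite}, it suffices to reduce the word problem of $\Gamma_0$ to the existence problem. Let $\Gamma=\Gamma_0*\langle x\rangle$. Given a word $w_0$ in the generators of $\Gamma_0$, put $w=w_0xw_0^{-1}x^{-1}$. In $\Gamma$ this element is trivial if $w_0=1$, and has infinite order otherwise.

Take letters with $E_j=\C$, one for each generator $g$ of $\Gamma$, one for each formal inverse $g^{-1}$, and one further letter $o$. Take the identity maps
$$E_{oo}\to E_o,\qquad E_{gg^{-1}}\to E_o,\qquad E_r\to E_o\quad(r\text{ a defining relator of }\Gamma).$$
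In a solution $u_o=1$, and the other letters give a homomorphism from $\Gamma$ to the group-like unitaries.

Add one more letter $s$ with $E_s=\C^2$, and the map $\diag(1,-1):E_{ws}\to E_{sw}$. Writing $v=u_s$, the new condition is
\begin{equation}\label{conj}
u_w\,v_{jk}\,u_w^*=(-1)^{j+k}v_{jk}.
\end{equation}
Consider the triple attached to this system by Lemma \ref{lem:encode}.

Suppose that $w_0=1$. Then \eqref{conj} forces $v$ to be diagonal. So in every object $U$ is a diagonal matrix of unitaries, and it preserves the identity matrix. Thus $\Q=\Q_I$ and $\QI{}$ exists.

Suppose that $w_0\ne1$. Let $\cS_\mu$ be the quotient of $SU_\mu(2)*C^*(\Gamma)$ by the relation \eqref{conj} with $v=v^\mu$. This is an intertwining relation, so $\cS_\mu$ is a CQG and gives a solution.

Since $w$ has infinite order, there is a function $\epsilon:\Gamma\to\{\pm1\}$ with $\epsilon(wg)=-\epsilon(g)$ for all $g$. Represent $SU_\mu(2)$ faithfully on a Hilbert space $\cK$. On $\ell^2(\Gamma)\ot\cK$, let $\Gamma$ act by left translations and let $v_{jk}$ act as $\epsilon^{j+k}\ot v^\mu_{jk}$. This is a representation of $\cS_\mu$, and it is faithful on $SU_\mu(2)$.

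By Lemma \ref{lem:Q}, $v$ therefore preserves only the multiples of $\diag(\mu^{-1},\mu)$. As $\mu$ is arbitrary, \eqref{commonj} shows that $\QI{}$ does not exist.
\end{proof}

\section{An example with three maximal objects}\label{s:ex}

In the counterexamples of Lemma \ref{lem:nec} and Theorem \ref{thm:halting}, the Woronowicz operators form an unbounded set. One might hope that boundedness characterizes existence. It does not.

\begin{thm}\label{thm:three}
There is an irreducible finite spectral triple for which the Woronowicz operator $F_U$ takes exactly three values $R_1,R_2,R_3$. Every object of $\Q$ is a sub-object of one of the three quantum groups $\QI{R_k}$, and no object has two of them as sub-objects.
\end{thm}
\begin{proof}
Fix $0<\mu<1$ and put $s=\frac{1-\mu^2}{1+\mu^2}$, $c=\frac{2\mu}{1+\mu^2}$. Abbreviate $e_j\ot e_k$ to $e_je_k$. Let $T$ be the reflection of $\C^2\ot\C^2$ which reverses $\xi=e_1e_2-\mu e_2e_1$ and fixes $\xi^\perp$. Thus $T$ fixes $e_1e_1$ and $e_2e_2$, and
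$$Te_1e_2=-s\,e_1e_2+c\,e_2e_1,\qquad Te_2e_1=c\,e_1e_2+s\,e_2e_1 .$$
Apply Lemma \ref{lem:encode} to the system with $E_1=E_2=\C^2$ and the single map $T:E_1\ot E_2\to E_2\ot E_1$. The operator $F_U$ is determined by $F_{u_1}$ and $F_{u_2}$.

\smallskip
{\bf Step 1.} \emph{In any solution, $F_{u_1}$ and $F_{u_2}$ are equal and diagonal.}

In dimension two, $\Tr F=\Tr F^{-1}$ means $\det F=1$. So $X_j=\log F_{u_j}$ is Hermitian with trace zero. As $T$ is an intertwiner,
$$T(X_1\ot1+1\ot X_2)T=X_2\ot1+1\ot X_1 .$$
Put $S=X_1+X_2$ and $A=X_1-X_2$. Since $T^2=1$, it follows that $T$ commutes with $S\ot1+1\ot S$ and anticommutes with $\tilde A=A\ot1-1\ot A$.

The first fact makes $\xi$ an eigenvector of $S\ot1+1\ot S$. The coefficient of $e_1e_1$ then gives $(1-\mu)S_{12}=0$.

The second fact makes the compression of $\tilde A$ to $\xi^\perp$ vanish. With $\eta=\mu e_1e_2+e_2e_1\in\xi^\perp$, we get $0=\langle\eta,\tilde Ae_1e_1\rangle=(1-\mu)A_{21}$, and then $0=\langle\eta,\tilde A\eta\rangle=2(\mu^2-1)A_{11}$. So $A=0$ and $S$ is diagonal.

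\smallskip
{\bf Step 2.} \emph{Their common value $F$ is $1$, $\diag(\mu^{-1},\mu)$ or $\diag(\mu,\mu^{-1})$.}

Let $\varphi$ be the state with density $F/\Tr F=\diag(p_1,p_2)$, and put $t=p_1-p_2$. Both $u_1$ and $u_2$ leave $\varphi$ invariant. So the unital map
$$\Phi(x)=(\id\ot\varphi)\big(T(x\ot1)T\big)$$
intertwines $\alpha_{u_1}$ with $\alpha_{u_2}$, and also $\alpha_{u_2}$ with $\alpha_{u_1}$. Hence $\Phi^2$ commutes with $\alpha_{u_1}$. Direct computation gives
$$\Phi(e_{12})=st\,e_{12},\qquad\Phi(e_{21})=st\,e_{21},\qquad\Phi(e_{11})=s^2e_{11}+c^2p_11 .$$
Thus $\Phi^2$ has the eigenvalues $1$ and $s^4$ on the diagonal matrices, and the eigenvalue $s^2t^2<1$ on the off-diagonal ones.

Suppose that $t\notin\{0,s,-s\}$. Then the diagonal algebra is a sum of eigenspaces of $\Phi^2$, so it is $\alpha_{u_1}$-invariant. Writing $u=u_1$, the elements $q_{jk}=u_{jk}u_{jk}^*$ are therefore projections, and $\sum_jp_jq_{jk}=p_k1$. Choose $j,k$ with $p_j>p_k$. Then $q_{jk}=0$, so $u$ is reducible and $F=1$. This contradicts $t\ne0$.

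The values $t=0,s,-s$ correspond to the three matrices listed.

\smallskip
{\bf Step 3.} \emph{The three values occur, and are incompatible.}

The pair $(v^\mu,v^\mu)$ is a solution, because $\xi$ is a fixed vector. For the Pauli matrices, one checks on the four basis vectors that
$$T(\sigma_x\ot\sigma_y)=(\sigma_y\ot\sigma_x)T .$$
So the finite group generated by $(\sigma_x,\sigma_y)$ is a second solution, and $(\sigma_xv^\mu\sigma_x,\ \sigma_yv^\mu\sigma_y)$ is a third.

Their values of $F$ are $\diag(\mu^{-1},\mu)$, $1$ and $\diag(\mu,\mu^{-1})$. In the first and third solutions, $u_1$ preserves only the multiples of its own $F$, and $\sigma_x$ preserves neither of these two matrices. So no object has two of the three as sub-objects. Since every object is a sub-object of $\QI{F_U}$, the theorem follows.
\end{proof}

\begin{rem}\label{rem:open}
The triples in Theorems \ref{thm:halting} and \ref{thm:three} are tracial and irreducible, so outerness cannot be removed from Theorem \ref{thm:main}. Traciality entered the existence proof only through Theorem \ref{thm:inner}. We do not know whether $\QI{}$ exists for every outer triple of compact type with $\cC$ commutative, for example when $\cM$ is of type III.
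\end{rem}

\begin{thebibliography}{99}
\bibitem{bs} T. Banica, A. Skalski: Quantum symmetry groups of $C^*$-algebras equipped with orthogonal filtrations, Proc. London Math. Soc. 106 (2013), 980--1004.
\bibitem{thesis} J. Bhowmick: Quantum isometry groups, Ph.D. thesis, Indian Statistical Institute (2009), arXiv:0907.0618.
\bibitem{bg} J. Bhowmick, D. Goswami: Quantum group of orientation-preserving Riemannian isometries, J. Funct. Anal. 257 (2009), 2530--2572.
\bibitem{boca} F. P. Boca: Ergodic actions of compact matrix pseudogroups on $C^*$-algebras, Ast\'erisque 232 (1995), 93--109.
\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry, Springer (1998).
\bibitem{br} O. Bratteli, D. W. Robinson: Operator algebras and quantum statistical mechanics 2, second edition, Springer (1997).
\bibitem{dk} M. S. Dijkhuizen, T. H. Koornwinder: CQG algebras: a direct algebraic approach to compact quantum groups, Lett. Math. Phys. 32 (1994), 315--330.
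\bibitem{ds} J. van Dobben de Bruyn, W. Slofstra: An Adian--Rabin theorem for quantum automorphism groups of graphs, arXiv:2610.40590.
\bibitem{enock} M. Enock: Inclusions irr\'eductibles de facteurs et unitaires multiplicatifs II, J. Funct. Anal. 154 (1998), 67--109.
\bibitem{fgs} A. Freslon, D. M. Gerontogiannis, A. Skalski: Quantum isometry groups of log-Laplacians on Cuntz--Krieger algebras, arXiv:2601.02835.
\bibitem{gos} D. Goswami: Quantum group of isometries in classical and noncommutative geometry, Comm. Math. Phys. 285 (2009), 141--160.
\bibitem{real} D. Goswami: Quantum isometry group for spectral triples with real structure, SIGMA 6 (2010), 007.
\bibitem{gj} D. Goswami, S. Joardar: Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds, Geom. Funct. Anal. 28 (2018), 146--178.
\bibitem{hls} R. H{\o}egh-Krohn, M. B. Landstad, E. St{\o}rmer: Compact ergodic groups of automorphisms, Ann. of Math. 114 (1981), 75--86.
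\bibitem{hm} K. H. Hofmann, S. A. Morris: The structure of compact groups, de Gruyter (1998).
\bibitem{huang} H. Huang: Invariant subsets under compact quantum group actions, arXiv:1210.5782.
\bibitem{jimbo} M. Jimbo: A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986), 247--252.
\bibitem{nt} S. Neshveyev, L. Tuset: Compact quantum groups and their representation categories, Soci\'et\'e Math\'ematique de France (2013).
\bibitem{podles} P. Podle\'s: Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, Comm. Math. Phys. 170 (1995), 1--20.
\bibitem{rotman} J. J. Rotman: An introduction to the theory of groups, fourth edition, Springer (1995).
\bibitem{vdw} A. Van Daele, S. Wang: Universal quantum groups, Internat. J. Math. 7 (1996), 255--263.
\bibitem{wang} S. Wang: Quantum symmetry groups of finite spaces, Comm. Math. Phys. 195 (1998), 195--211.
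\bibitem{tk} S. L. Woronowicz: Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, Invent. Math. 93 (1988), 35--76.
\bibitem{woro} S. L. Woronowicz: Compact quantum groups, in Sym\'etries quantiques (Les Houches, 1995), North-Holland (1998), 845--884.
\end{thebibliography}

\end{document}
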